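\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\ee}{\mathbf e}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hilbert's Theorem for Weakly Complete Submanifolds]
{Hilbert's Theorem for Weakly Complete Submanifolds and Applications to the Generalized Sine-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every dimension $n$, that $\E^{2n-1}$ contains no weakly complete $n$-dimensional submanifold of curvature $-1$ with bounded rotation coefficients. The induced metric need not be complete, and nothing is assumed about the volume, the topology or the size of the second fundamental form. It follows that every entire Lipschitz solution of the generalized sine-Gordon equation, in particular every multi-soliton and every quasi-periodic solution, gives a submanifold with singularities. We also prove a version that needs no bound on derivatives of the principal frames, using the associated family at a large real value of the spectral parameter.
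\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected manifold of dimension $n\geq 2$ and constant curvature $-1$, and let $f:M\to\E^{2n-1}$ be a smooth isometric immersion with second fundamental form $\alpha$. After passing to a cover, we assume that $M$ is simply connected.

The local structure of $f$ is known from the work of Cartan \cite{cartan} and Moore \cite{moore72}; see also \cite{dov}. The normal bundle $NM$ is flat. There are an orthonormal frame $e_1,\dots,e_n$ and normal fields $\eta_1,\dots,\eta_n$ with
\[
\alpha(e_i,e_j)=\delta_{ij}\eta_i,\qquad \langle\eta_i,\eta_j\rangle=-1\quad(i\neq j).
\]
If $v_i:=(1+|\eta_i|^2)^{-1/2}$, then the fields $\partial_i:=v_ie_i$ are the coordinate fields of local \emph{principal coordinates} $u_i$. In these coordinates
\[
g=\sum v_i^2\,du_i^2,\qquad g+\mathrm{III}=\sum du_i^2,
\]
where $\mathrm{III}$ is the third fundamental form. The sections $\xi_i:=v_i(1,\eta_i)$ are an orthonormal frame of the flat bundle $\mathcal E:=\R\oplus NM$. Expanding $(1,0)$ in this frame gives
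\begin{equation}\label{sum}
\sum v_i^2=1,\qquad \sum v_i^2\eta_i=0.
\end{equation}
The \emph{rotation coefficients} are $h_{ij}:=\partial_iv_j/v_i$ for $i\neq j$, with $h_{ii}:=0$. They determine the derivatives of both frames, since
\begin{equation}\label{frames}
\nabla_{\partial_j}e_i=h_{ij}e_j,\qquad \partial_j\xi_i=h_{ji}\xi_j\qquad(i\neq j).
\end{equation}

The immersion is called \emph{weakly complete} if the flat metric $g+\mathrm{III}$ is complete. This means that the principal coordinates identify $M$ with all of $\R^n$. A complete immersion is weakly complete, but the weaker notion is the one that belongs to soliton theory. The Gauss--Codazzi equations of $f$ are the generalized sine-Gordon equation \cite{tt,terng}, and soliton methods give solutions on all of $\R^n$. Such a solution defines a weakly complete immersion exactly when none of the $v_i$ has a zero.

For $n=2$ this never happens, and Hilbert's theorem \cite{hilbert} is a consequence. For $n\geq3$, Brander \cite{brander} showed that the loop group decompositions behind these methods are global. He pointed out that this leaves undecided whether the resulting submanifolds can be regular.

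\subsection{Results}
We show that singularities always occur when the rotation coefficients are bounded.

\begin{theorem}\label{thm1}
There is no weakly complete isometric immersion $f:M^n\to\E^{2n-1}$ of curvature $-1$ with bounded rotation coefficients.

More precisely, for all $\Lambda,\sigma>0$ there is $R=R(n,\Lambda,\sigma)$ with the following property. If the principal coordinates identify $M$ with a ball of radius $R$, and all $|h_{ij}|\leq\Lambda$, then $v_iv_j<\sigma$ at the centre for all $i\neq j$.
\end{theorem}

The codimension cannot be raised, even if the normal bundle is required to be flat; see Remark \ref{sharp}.

The second result involves no derivatives of the frames. For a weakly complete $f$ and $r>0$, consider a straight segment of length at most $r$ in $\R^n=M$. Compare the value of $e_i$, or of $\xi_i$, at one end with the parallel translate of its value at the other. Let $\omega(r)$ be the supremum of the norms of these differences, over all $i$ and all such segments. The frames are uniformly continuous if $\omega(r)\to0$ as $r\to0$. By \eqref{frames}, bounded rotation coefficients give $\omega(r)=O(r)$.

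\begin{theorem}\label{thm2}
There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $f:M^n\to\E^{2n-1}$ be weakly complete of curvature $-1$, and suppose that either
\begin{enumerate}
\item[(a)] $|\alpha|\leq Ce^{C|u|}$ for some constant $C$, or
\item[(b)] $g$ is complete.
\end{enumerate}
Then $\omega(r)>\varepsilon$ for every $r>0$. In particular, no such immersion has uniformly continuous principal frames.
\end{theorem}

Both theorems hold with $\E^{2n-1}$ replaced by a space form of curvature $\tilde c>-1$, because dividing $\alpha$ by $\sqrt{1+\tilde c}$ gives a solution of the Euclidean equations.

\subsection{Relation to earlier work}
Moore \cite{moore72} conjectured that $\Hy^n$ has no isometric immersion into $\E^{2n-1}$. The same question is asked in \cite{brander,rrgh} for a flat normal bundle in any codimension. Complete manifolds that are not simply connected were excluded in papers of Xavier, Pedit and Nikolayevsky \cite{xavier,pedit,niko}. For $\Hy^n$ itself, Bolotov \cite{bolotov} excluded bounded mean curvature, and Dajczer, Onti and Vlachos \cite{dov} showed that $\alpha$ must grow at least exponentially. In the other direction, Guimar\~aes \cite{guimaraes} has immersed $\Hy^n$ in $\E^{2n}$.

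A preprint of Moore \cite{moore25} announces a proof of his conjecture by means of the Gauss--Bonnet formula for polyhedra, although the later paper \cite{guimaraes} still describes it as a conjecture. We have not checked that proof and do not use it. Its main theorem would supersede case (b) of Theorem \ref{thm2}.

All of these non-existence statements concern a complete induced metric. Theorem \ref{thm1} and case (a) of Theorem \ref{thm2} allow $M$ to be incomplete and of finite volume. We do not obtain an unconditional result, and the problem in higher codimension remains open.

The obstruction used here comes from the developing map $\R^n\to\Hy^n$. A maximum principle shows that it escapes at linear speed into every half-space that it meets. This confines its image to an ideal polyhedron with finitely many vertices. The preimage of each cusp then contains a wide cone, and $\R^n$ has room for only two of these cones. So the image lies in a geodesic.

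\section{Proof of Theorem \ref{thm1}}

We regard $\Hy^n$ as the hyperboloid in $\R^{n,1}$. Let $\phi:M\to\Hy^n$ be a developing map, that is, a local isometry, and identify $e_i$ with $d\phi(e_i)$. For $q\in\R^{n,1}$, set $w:=\langle\phi,q\rangle$ and $y_i:=\langle e_i,q\rangle$. Then \eqref{sum} and \eqref{frames} give, for $j\neq i$,
\begin{equation}\label{system}
\begin{aligned}
\partial_iw&=v_iy_i, &\qquad \partial_jy_i&=h_{ij}y_j, &\qquad \partial_iy_i&=v_iw-\textstyle\sum_kh_{ki}y_k,\\
&&\partial_jv_i&=h_{ji}v_j, & \partial_iv_i&=-\textstyle\sum_kh_{ik}v_k.
\end{aligned}
\end{equation}
A unit spacelike vector $q$ defines the open half-space $H=\{\langle\cdot,q\rangle>0\}$. The \emph{depth} of a point of $H$ is its distance from $\partial H$. Where $\phi$ has depth $d$, we have $w=\sinh d$ and $|y|^2=1+w^2$.

We write $\ee_1,\dots,\ee_n$ for the standard basis of $\R^n$. We say that a map $\phi:\R^n\to\Hy^n$ \emph{escapes linearly} if there is a constant $\gamma$ with the following property: for every open half-space $H$ meeting $\phi(\R^n)$ and every sufficiently large $d$, there is a point $x$ with $|x|\leq\gamma d$ such that $\phi(x)$ has depth at least $d$ in $H$. How large $d$ must be may depend on $H$, but $\gamma$ may not.

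The next proposition is used for both theorems.

\begin{proposition}\label{cusps}
Let $\phi:\R^n\to\Hy^n$ be a $C^1$ map with $\partial_i\phi=v_ie_i$, where $(e_i)$ is an orthonormal frame along $\phi$ and $\sum v_i^2=1$. Suppose that, for some $r>0$, each $v_i$ and each $e_i$ changes by at most
\[
\varepsilon_0:=\frac1{9\sqrt{n+1}}
\]
along every segment of length at most $r$, vectors being compared by parallel translation. If $\phi$ escapes linearly, then its image lies in a geodesic.
\end{proposition}

\begin{proof}
Let $Z$ be the set of accumulation points of $\phi(\R^n)$ on the sphere at infinity.

\emph{Step 1: $Z$ is finite, and its convex hull contains the image.}
Take $m$ disjoint half-spaces which meet the image. The map $\phi$ is $1$-Lipschitz. So, for large $d$, the preimage of each half-space contains a ball of radius $d$ centred within distance $\gamma d$ of the origin. These balls are disjoint, and comparing volumes gives $m\leq(1+\gamma)^n$. (This count is in the spirit of the Denjoy--Carleman--Ahlfors theorem.) Hence $Z$ is finite.

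A point of the image outside the convex hull of $Z$ would lie in a half-space whose closure at infinity misses $Z$. That is impossible, because the image reaches arbitrarily large depth in this half-space.

\emph{Step 2: the map in a cusp.}
Fix $z\in Z$, and use the upper half-space model $\{(X,t)\}=\R^{n-1}\times(0,\infty)$ with $z=\infty$. By Step 1 the coordinate $X$ is bounded on the image. Hence $b:=\log t\circ\phi$ is unbounded above. We claim that, if $b(x)$ is large enough, then
\begin{equation}\label{axis}
(\partial_1b,\dots,\partial_nb)(x)\ \text{ is within distance $\tfrac12$ of one of the vectors }\pm\ee_j .
\end{equation}

Let $W$ be a horizontal unit vector at $\phi(x)$. Let $w$ be the hyperbolic sine of the signed distance from the vertical hyperplane through $\phi(x)$ with normal $W$. Then $\nabla w=W$ at $\phi(x)$, and the Hessian of $w$ is $w$ times the metric. Since $X$ is bounded, $|w|\leq Ce^{-b(x)}$ on the image of the ball of radius $r$ about $x$, with $C$ independent of $x$ and $W$.

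It follows that, on the segment from $x$ to $x+r\ee_j$, the derivative $\partial_j(w\circ\phi)$ differs from $\langle W,v_je_j(x)\rangle$ by at most $2\varepsilon_0+O(e^{-b(x)})$. The integral of this derivative over the segment is $O(e^{-b(x)})$. Therefore $|\langle W,v_je_j(x)\rangle|\leq3\varepsilon_0$ for all $W$, once $b(x)$ is large. The vertical component of $v_je_j$ is $\partial_jb$, and so
\[
(\partial_jb)^2\geq v_j^2-9\varepsilon_0^2,\qquad j=1,\dots,n.
\]
On the other hand $\partial_jb=v_j\beta_j$ with $\sum\beta_j^2=1$, which gives
\[
1-9n\varepsilon_0^2\leq\sum(\partial_jb)^2\leq\max v_j^2\leq1 .
\]
For the index $j$ at which the maximum is attained we get $(\partial_jb)^2\geq1-9(n+1)\varepsilon_0^2=8/9$. The squared distance in \eqref{axis} is then at most $2-2|\partial_jb|\leq2/9$. This proves the claim.

\emph{Step 3: there are at most two cusps.}
Choose pairwise disjoint open horoballs at the points of $Z$, small enough that \eqref{axis} holds on their preimages. For each $z\in Z$ pick a component $\Omega_z$ of the preimage and a point $x_z\in\Omega_z$. By connectedness, \eqref{axis} holds on all of $\Omega_z$ with a single vector $\mathbf a_z\in\{\pm\ee_j\}$.

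If $\theta$ is a unit vector with $\langle\theta,\mathbf a_z\rangle>1/2$, then $b$ increases along the ray from $x_z$ in the direction $\theta$ for as long as the ray lies in $\Omega_z$. So the ray never leaves $\Omega_z$, and $\Omega_z$ contains the open cone of all such rays.

Suppose that $Z$ has at least three points. Then two of the vectors $\mathbf a_z$ are equal or orthogonal, and some unit vector has inner product at least $1/\sqrt2$ with both. The two cones therefore meet, although the horoballs are disjoint. Thus $Z$ has at most two points, and Step 1 finishes the proof.
\end{proof}

We next obtain linear escape from a maximum principle. By a \emph{Lipschitz solution} of \eqref{system} we mean locally Lipschitz functions $w,y_i,v_i$ and bounded measurable functions $h_{ij}$ which satisfy \eqref{system} almost everywhere, with $v_i\geq0$ and $\sum v_i^2=1$. The $v_i$ are allowed to vanish, so that the class is closed under the limits taken below.

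\begin{lemma}\label{maximum}
For a Lipschitz solution of \eqref{system}, the function $w$ has no positive local maximum.
\end{lemma}

\begin{proof}
Suppose there is one at the origin, and scale $(w,y)$ so that $w(0)=1$. Note that $w$ is of class $C^{1,1}$. Let $I:=\{i:y_i(0)\neq0\}$, and let $J$ be its complement. Since $\partial_iw(0)=0$, we have $v_i(0)=0$ for $i\in I$. In particular $\sum_{j\in J}v_j(0)^2=1$, and $J$ is not empty.

Put $s_i=1$ for $i\in J$ and $s_i=-1$ for $i\in I$. Write $\Delta_J$ and $\Delta_I$ for the Laplacians in the variables $u_J$ and $u_I$. By \eqref{system}, almost everywhere,
\[
\partial_i^2w=v_i^2w-\sum_k(h_{ik}y_iv_k+h_{ki}y_kv_i),
\]
and hence
\[
(\Delta_J-\Delta_I)w=w\sum_is_iv_i^2-\sum_{i,k}(s_i+s_k)\,h_{ik}y_iv_k .
\]
The only terms present in the last sum have $i,k\in J$, in which case $y_i(0)=0$, or $i,k\in I$, in which case $v_k(0)=0$. So there is a cube about the origin on which $w\leq1$, the $y_i$ with $i\in I$ do not vanish, and
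\begin{equation}\label{ultra}
(\Delta_J-\Delta_I)w\geq\tfrac12 .
\end{equation}
If $I$ is empty, this is already a contradiction.

Otherwise, because $v_i\geq0$, the function $w$ is monotone on the cube in each $u_i$ with $i\in I$. Let $D$ be a small open box in the variables $u_I$, with a vertex at the origin, on which each $u_i$ has the sign of $y_i(0)$. On $D$ we have $w(u_I,0)\geq1$, and therefore $w(u_I,0)=1$. Choose $\chi\in C_c^\infty(D)$ with $\chi\geq0$ and $\int\chi=1$, and set
\[
\Phi(u_J):=\int\chi(u_I)\,\bigl(w(u_I,u_J)-1\bigr)\,du_I .
\]
Then $\Phi\leq0=\Phi(0)$. By \eqref{ultra}, in the sense of distributions,
\[
\Delta_J\Phi\geq\tfrac12+\int(\Delta_I\chi)\,(w-1)\,du_I .
\]
The integral tends to zero as $u_J\to0$. So $\Delta_J\Phi\geq1/4$ near a maximum point of $\Phi$, which is impossible.
\end{proof}

\begin{lemma}\label{growth}
Given $\Lambda$ and $m$, there is $\delta=\delta(n,\Lambda,m)>0$ with the following property. Every Lipschitz solution on the closed unit ball with $|h_{ij}|\leq\Lambda$, $w(0)>0$ and $|y(0)|\leq m\,w(0)$ satisfies $\max w\geq(1+\delta)w(0)$.
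\end{lemma}

\begin{proof}
Otherwise there is a sequence of such solutions with $w(0)=1$ and $\max w\to1$. By Gronwall's inequality, the functions $w,y,v$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge uniformly, and the $h_{ij}$ converge weak-$*$ in $L^\infty$. The system \eqref{system} is affine in the $h_{ij}$, so the limit is a Lipschitz solution. It contradicts Lemma \ref{maximum}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
The first statement follows from the second, since all the $v_i$ are positive. If the second fails, there are immersions of balls with radii tending to infinity, with rotation coefficients bounded by $\Lambda$, and with $v_iv_j\geq\sigma$ at the origin for a fixed pair $i\neq j$. Normalize the developing maps so that $\phi(0)$ and the frame at $0$ are fixed.

As in Lemma \ref{growth}, a subsequence of the data $(\phi,e,v)$ converges locally uniformly on $\R^n$. The limit $\phi$ is of class $C^1$, with $\partial_k\phi=v_ke_k$, and it gives a Lipschitz solution of \eqref{system} for every $q$. It satisfies the oscillation hypothesis of Proposition \ref{cusps} for some $r=r(n,\Lambda)$.

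Let $H$ be a half-space which meets the image, let $w$ be the corresponding function, and choose $x_0$ with $w(x_0)>0$. The ratio $|y|/w=\sqrt{1+w^{-2}}$ decreases as $w$ increases. Repeated use of Lemma \ref{growth} therefore gives points $x_k$ with $|x_{k+1}-x_k|\leq1$ and $w(x_k)\to\infty$. As soon as $w(x_k)\geq1$ we can take
\[
w(x_{k+1})\geq(1+\delta)\,w(x_k),\qquad\delta=\delta(n,\Lambda,2).
\]
Thus $\phi$ escapes linearly, with $\gamma=2/\log(1+\delta)$. By Proposition \ref{cusps} its image lies in a geodesic. But $d\phi$ has rank at least two at the origin.
\qed

\begin{remark}\label{sharp}
Theorem \ref{thm1} fails for immersions with flat normal bundle into $\E^{2n}$. Consider the horoball $t<0$, with metric $dt^2+e^{2t}\sum_{j\geq2}dx_j^2$. Fix $a>0$ with $(n-1)a^2<1$, let $s(t)$ satisfy $s'=(1-(n-1)a^2e^{2t})^{1/2}$, and let $c$ be a unit speed plane curve. Then
\[
f=\bigl(c(s(t)),\ ae^{t+ix_2/a},\dots,ae^{t+ix_n/a}\bigr)\in\mathbb C^n
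\]
is isometric with flat normal bundle, and
\[
g+\mathrm{III}=(1+|\eta_1|^2)\,dt^2+a^{-2}\sum dx_j^2 .
\]
This metric is complete if $c$ has infinite total absolute curvature as $t\to0$. The only non-zero rotation coefficients are $h_{1j}=ae^t$, and they are bounded.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

Lemma \ref{maximum} needs a bound on the $h_{ij}$. In its place we now use a barrier, built from the associated family of Ferus and Pedit \cite{fp}.

\subsection{The associated family}
Let $\lambda>1$ be real, and put $\mu=(\lambda+\lambda^{-1})/2$ and $\kappa=(\lambda-\lambda^{-1})/2$. For a vector field $\psi$ and a section $N=(\varphi,\nu)$ of $\mathcal E$, consider the linear system
\begin{equation}\label{lax}
\nabla_X\psi=\mu\varphi X+\kappa A_\nu X,\qquad
d\varphi(X)=\mu\langle\psi,X\rangle,\qquad
\nabla^\perp_X\nu=\kappa\,\alpha(X,\psi),
\end{equation}
where $A_\nu$ is the shape operator. Because $\mu^2-\kappa^2=1$, the Gauss, Codazzi and Ricci equations show that this system is completely integrable. Its solutions $s=(\psi,N)$ form a vector space $V$ of dimension $2n$. The expression
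\[
B(s,s):=|\psi|^2-|N|^2
\]
is constant on $M$, and defines a bilinear form of signature $(n,n)$ on $V$. Each point $x\in M$ also gives a norm on $V$, namely $|s|_x^2:=|\psi(x)|^2+|N(x)|^2$.

Define an elliptic operator by
\[
L\varphi:=\sum v_i^2\,\Hess\varphi\,(e_i,e_i).
\]
By \eqref{sum} and \eqref{lax}, the component $\varphi_s$ of any $s\in V$, and the function $w$ of any half-space, satisfy
\begin{equation}\label{eigen}
L\varphi_s=\mu^2\varphi_s,\qquad Lw=w .
\end{equation}

\begin{lemma}\label{barrier}
Let $S>0$ be a function on $M$ with $LS=\mu^2S$ which tends to infinity outside compact sets. Put $k:=\mu^2+2$. If a half-space meets $\phi(M)$, then for every sufficiently large $d$ there is a point $x$ such that $\phi(x)$ has depth $d$ in the half-space and $S(x)\leq e^{kd}$.
\end{lemma}

\begin{proof}
Consider $Q:=w^{k-1}/S$ on the set $\{w>0\}$. If $Q$ had a local maximum with value $c$, then $w^{k-1}-cS$ would have a local maximum with value $0$. At that point \eqref{eigen} gives
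\[
L(w^{k-1}-cS)\geq(k-1)w^{k-1}-c\mu^2S=w^{k-1}>0,
\]
which is impossible.

Hence, for small $c>0$, the set $\{Q>c\}$ has a component whose closure is not compact. On this connected set $w^{k-1}>cS$, so $w$ is unbounded and takes all large values. Where $w=\sinh d$ we have $S\leq e^{(k-1)d}/c$.
\end{proof}

Let $P(x)\in V$ be the solution which has $\psi=0$ and $N=(1,0)$ at $x$. Then $\varphi_s(x)=-B(s,P(x))$ for all $s\in V$. Differentiating this identity shows that $B(dP,dP)=\mu^2g$. Thus $P$ is a spacelike immersion into the pseudo-hyperbolic space $\{B=-1\}$; compare \cite{pseudo}. Put
\[
K(x,y):=-B(P(x),P(y)).
\]
The next lemma expresses the known acausality of complete spacelike submanifolds; see \cite{ltw,sst}. We include the short proof.

\begin{lemma}\label{acausal}
If $g$ is complete, then $K(x,y)\geq\cosh(\mu\dist_g(x,y))$.
\end{lemma}

\begin{proof}
Identify $V$ with $T_xM\oplus\mathcal E_x$ by evaluation at $x$, and write $P=(P_+,P_-)$. Since $|dP_+|^2\geq\mu^2g$, the map $P_+:M\to T_xM$ is a covering, and hence a diffeomorphism. So any $y\neq x$ is reached from $x$ by a regular curve along which
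\[
P=\bigl((\sinh t)\,\theta,\ (\cosh t)\,\rho(t)\bigr),\qquad0\leq t\leq t_1,
\]
where $\theta$ is a fixed unit vector and $|\rho|=1$. This curve is spacelike, which means that $|\rho'|<1/\cosh t$. The angle between $\rho(0)$ and $\rho(t_1)$ is therefore less than
\[
\int_0^{t_1}\frac{dt}{\cosh t}=\arccos\frac1{\cosh t_1}.
\]
It follows that $K(x,y)=\cosh t_1\,\langle\rho(0),\rho(t_1)\rangle>1$.

Now $K(x,\cdot)=\varphi_s$ for $s=P(x)$, and $B(s,s)=-1$. Hence
\[
|\nabla K|^2=\mu^2(|N|^2-1)\geq\mu^2(K^2-1).
\]
So the function $F:=\operatorname{arccosh}K(x,\cdot)$ is positive away from $x$, and $|\nabla F|\geq\mu$ there. By completeness, the unit speed curve of steepest descent from $y$ reaches $x$, and its length is at most $F(y)/\mu$.
\end{proof}

\subsection{Positive eigenfunctions}
From now on $f$ is weakly complete, so that $M=\R^n$. The indices $a,b$ range over $\pm1,\dots,\pm n$, and we put $\ee_{-i}:=-\ee_i$ and $\partial_{-i}:=-\partial_i$.

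\begin{proposition}\label{jost}
There is $\varepsilon_1=\varepsilon_1(n)>0$ with the following property. If $\omega(r)\leq\varepsilon_1$ for some $r>0$, then for all sufficiently large $\mu$ there are positive functions $\varphi_a$ with $L\varphi_a=\mu^2\varphi_a$ and
\begin{equation}\label{kernel}
K(x,y)=\sum_a\varphi_a(x)\,\varphi_{-a}(y).
\end{equation}
Their sum $S:=\sum_a\varphi_a$ satisfies, for some $c>0$,
\begin{equation}\label{lower}
S(x)\geq c\,e^{0.8\mu|x|_\infty}\ \min_i\ \min_{|y-x|\leq1}v_i(y).
\end{equation}
\end{proposition}

\begin{proof}
Set $\zeta_i:=v_i(1,\frac\kappa\mu\eta_i)$, so that $|\zeta_i-\xi_i|\leq1-\kappa/\mu$. In principal coordinates \eqref{lax} becomes
\begin{equation}\label{lax2}
\nabla_{\partial_i}\psi=\mu\langle N,\zeta_i\rangle e_i,\qquad
\partial_iN=\mu\langle\psi,e_i\rangle\zeta_i .
\end{equation}
Thus $\partial_i\log|s|=2\mu\langle\psi,e_i\rangle\langle N,\zeta_i\rangle/|s|^2$ for $s\neq0$. Since $\sum\langle N,\zeta_i\rangle^2\leq|N|^2$, we get
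\begin{equation}\label{ell1}
\sum_i\bigl|\partial_i\log|s|\bigr|\leq\mu .
\end{equation}

We first single out $2n$ solutions, by the invariant cone argument familiar from the theory of exponential dichotomies. Fix $a=\pm i$, and put $q_a:=(\pm e_i,\xi_i)/\sqrt2$. Call $s\neq0$ \emph{growing at $x$} if
\[
|s|_x\geq e^{0.9}\,|s|_{x-\ee_a/\mu}.
\]
We claim that, when $\varepsilon_1$ is small and $\mu$ is large, the following hold at every point $x$:
\begin{enumerate}
\item[(i)] some solution is growing at $x$;
\item[(ii)] if $s$ is growing at $x$, then it is growing at $x+\ee_a/\mu$, and $s(x)/|s|_x$ is within distance $1/5$ of $q_a(x)$ or of $-q_a(x)$.
\end{enumerate}

To see this, write \eqref{lax2} in parallel frames along the segment $x+\tau\ee_a/\mu$, $|\tau|\leq1$. First freeze $e_i$ and $\zeta_i$ at the values $e_i(x)$ and $\xi_i(x)$. The coefficient matrix is then constant and symmetric. Its non-zero eigenvalues are $1$ and $-1$, both simple, and $q_a(x)$ belongs to the eigenvalue $1$. This gives (i), with strict inequality. If $|s|_x=1$, then along the segment
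\[
|s|^2=c_+e^{2\tau}+c_0+c_-e^{-2\tau},
\]
with non-negative coefficients of sum $1$. If $s$ is growing at $x$, then
\[
1-c_+\leq\frac{e^{-1.8}-e^{-2}}{1-e^{-2}}<0.035 .
\]
Hence $c_+e^2>e^{1.8}$ and $2-2\sqrt{c_+}<1/25$, which is (ii) with strict inequalities. For $\mu\geq1/r$, the true coefficients differ from the frozen ones by $O(\varepsilon_1+1-\kappa/\mu)$. The claim now follows from Gronwall's inequality and the compactness of the unit sphere.

Fix $x$. For $j=1,2,\dots$, the lines in $V$ spanned by solutions growing at $x-j\ee_a/\mu$ form a non-empty compact set, and by (ii) these sets decrease with $j$. So some $p_a\neq0$ is growing at every point of $x+\mathbb Z\,\ee_a/\mu$. By \eqref{ell1},
\[
|p_a|_{y-t\ee_a}=O(e^{-0.9\mu t})\qquad(t\to\infty)
\]
for every $y\in\R^n$. Two independent solutions $s,s'$ cannot both decay this fast. Indeed, the coefficient matrix of \eqref{lax2} is symmetric, with simple non-zero eigenvalues $\pm\mu|\zeta_i|$, so $|\partial_i\log|s\wedge s'||\leq\mu$. Up to scale, $p_a$ is therefore independent of $x$, and it is growing at every point.

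By continuity we can choose its sign so that $p_a/|p_a|$ is within distance $1/5$ of $q_a$ everywhere. The inner product of these two unit vectors is then at least $0.98$. For large $\mu$ this gives
\[
\partial_a\log|p_a|\geq\mu\bigl(2\cdot0.98^2-1-(1-\kappa/\mu)\bigr)\geq0.9\mu .
\]
Together with \eqref{ell1}, we have
\begin{equation}\label{rates}
\partial_a\log|p_a|\geq0.9\mu,\qquad
\sum_{j\neq i}\bigl|\partial_j\log|p_a|\bigr|\leq0.1\mu .
\end{equation}

If $b\neq-a$, then \eqref{rates} shows that $|p_a||p_b|\to0$ in the direction $-\ee_a$. Since $B$ is constant, $B(p_a,p_b)=0$. Also $B(q_a,q_{-a})=-1$, and so $B(p_a,p_{-a})<0$. After multiplying by positive constants, the $p_a$ are a basis of $V$ with $B(p_a,p_b)=-\delta_{a,-b}$. Put $\varphi_a:=\varphi_{p_a}$. Then $P(x)=\sum_a\varphi_{-a}(x)p_a$, which gives \eqref{kernel}.

It remains to prove positivity, and here we use that $v_i>0$. If $\psi$ is the tangential component of $p_a$, then
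\[
\partial_a\varphi_a=\mu v_i\langle\psi,\pm e_i\rangle
\geq\mu v_i\Bigl(\frac1{\sqrt2}-\frac15\Bigr)|p_a|\geq\frac\mu2\,v_i|p_a| .
\]
Moreover $\varphi_a\to0$ in the direction $-\ee_a$. Integrating, and using \eqref{ell1},
\[
\varphi_a(x)\geq\frac\mu2\int_0^{1/\mu}(v_i|p_a|)(x-t\ee_a)\,dt
\geq\frac1{2e}\,|p_a|_x\min_{|y-x|\leq1}v_i(y)>0 .
\]
Finally, choose $a$ with $\langle x,\ee_a\rangle=|x|_\infty$. By \eqref{rates}, $|p_a|_x\geq e^{0.8\mu|x|_\infty}|p_a|_0$, and \eqref{lower} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}:}
Let $\varepsilon:=\min(\varepsilon_0,\varepsilon_1)$, and suppose that $\omega(r)\leq\varepsilon$ for some $r>0$.

In case (a) we have $v_i\geq c\,e^{-C|u|}$. If $\mu$ is large enough, \eqref{lower} gives $S(x)\geq c'e^{|x|}$. Lemma \ref{barrier} then shows that $\phi$ escapes linearly, with $\gamma=k+1$. Since $v_i$ is the component of $\xi_i$ along the parallel section $(1,0)$, the oscillation hypothesis of Proposition \ref{cusps} also holds. So the image of $\phi$ lies in a geodesic, which is impossible for a local isometry.

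In case (b) we have $M=\Hy^n$. Now the $v_i$ may decay arbitrarily fast, so we count half-spaces by means of the functions $\log\varphi_a$ in place of the $u_i$. For a fixed point $o$, \eqref{kernel} and Lemma \ref{acausal} give
\[
S\geq c\,K(o,\cdot)\geq c\cosh\dist_g(o,\cdot).
\]
Hence Lemma \ref{barrier} applies.

Choose more than $(2k+2)^{2n}$ pairwise disjoint half-spaces. For large $d$, each contains a point of depth $d$ at which $S\leq e^{kd}$. At these points the $2n$ numbers $\log(\varphi_a+e^{-kd})$ lie in $[-kd,kd+1]$, and this interval is covered by at most $2k+2$ intervals of length $d$. So two of the points, $x$ and $y$, satisfy
\[
\varphi_a(y)\leq e^d\bigl(\varphi_a(x)+e^{-kd}\bigr)\qquad\text{for all }a .
\]
Using \eqref{kernel} and $K(x,x)=1$, we obtain
\[
K(x,y)\leq e^d\bigl(1+e^{-kd}S(x)\bigr)\leq2e^d .
\]
But $x$ and $y$ have depth $d$ in disjoint half-spaces, so Lemma \ref{acausal} gives $K(x,y)\geq\cosh2d$. For large $d$ this is a contradiction.
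\qed

\section{An application to the generalized sine-Gordon equation}

Choose a parallel orthonormal frame of $\mathcal E$ whose first vector is $(1,0)$. In this frame the $\xi_i$ are the columns of a matrix $A\in O(n)$, with first row $(v_1,\dots,v_n)$. The generalized sine-Gordon equation of Tenenblat and Terng \cite{tt,terng} is the Gauss--Codazzi system written in terms of $A$. It still makes sense where some $v_i$ vanishes. A solution on $\R^n$ determines a smooth map $f:\R^n\to\E^{2n-1}$, whose singular set is
\[
\Sigma=\{v_1v_2\cdots v_n=0\}.
\]
The corresponding maps into spheres and hyperbolic spaces, which are those of \cite{brander} in codimension $n-1$, have the same singular set. By \eqref{frames}, the entries of $A^{-1}dA$ are $h_{ij}\,du_i-h_{ji}\,du_j$. So the rotation coefficients are bounded exactly when $A$ is Lipschitz.

\begin{corollary}\label{cor}
Let $A:\R^n\to O(n)$ be a smooth solution of the generalized sine-Gordon equation with all $|h_{ij}|\leq\Lambda$. Then $\Sigma$ is not empty. It passes within distance $R(n,\Lambda,\sigma)$ of every point at which $|v_iv_j|\geq\sigma$ for some $i\neq j$.
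\end{corollary}

\begin{proof}
On a ball which misses $\Sigma$, we can change the signs of the columns of $A$ so that all the $v_i$ are positive. Theorem \ref{thm1} then applies.
\end{proof}

The hypothesis holds for every periodic solution. It also holds for every quasi-periodic solution, meaning the composition of a linear map into a torus with a smooth map on the torus.

The hypothesis is moreover preserved by the B\"acklund transformation of \cite{tt,terng}. The transform $\tilde A$ takes values in $O(n)$, and it solves a system which expresses its first derivatives as polynomials in the entries of $\tilde A$, $A$ and $(h_{ij})$. So these derivatives are bounded if the $h_{ij}$ are. Consequently, in every dimension, no finite sequence of B\"acklund transformations leads from the vacuum $A=I$, or from any other Lipschitz solution, to a submanifold which is regular on all of $\R^n$.

\end{document}
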